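\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Sin}{\Sigma_{\mathrm{in}}}
\newcommand{\Sout}{\Sigma_{\mathrm{out}}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Moments of the Ginibre characteristic polynomial]{An elementary proof of the Webb--Wong formula for moments of the Ginibre characteristic polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Webb and Wong used a Riemann--Hilbert analysis to find the large $N$ asymptotics of $\E|\det(G_N-z)|^\gamma$, where $G_N$ is an $N\times N$ complex Ginibre matrix, $|z|<1$, and $\Re\gamma>-2$. We give a short proof of their theorem, for all complex exponents in this range and with all of its uniformity. The moment is a multiple of a Toeplitz determinant, and two applications of Cauchy's integral formula show that this determinant almost solves a linear first order differential equation. No Riemann--Hilbert problem, operator theory, or prior result on the asymptotics of orthogonal polynomials is needed. The proof also gives uniformity up to $z=0$, and shows that $\E|\det(G_N-z)|^\gamma$ equals $e^{\gamma N|z|^2/2}\,\E|\det G_N|^\gamma$ up to an exponentially small relative error.
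\end{abstract}

\maketitle

\section{Introduction and main result}\label{sec:intro}

This article gives a short and self-contained proof of the theorem of Webb and Wong \cite[Theorem 1.1]{WW} on complex moments of the characteristic polynomial of a Ginibre matrix. We obtain it in the following slightly stronger form, in which $G$ denotes the Barnes G-function.

\begin{theorem}\label{th:main}
Let $G_N$ be an $N\times N$ matrix of independent centered complex Gaussian entries of variance $1/N$. Fix $R\in(0,1)$ and a compact set $K\subset\{\gamma\in\C:\Re\gamma>-2\}$. Then as $N\to\infty$, uniformly in $\gamma\in K$ and $|z|\leq R$,
\begin{equation}\label{eq:main}
\E|\det(G_N-z)|^\gamma=\left(1+\cO(N^{-1})\right)N^{\frac{\gamma^2}{8}}e^{\frac{\gamma}{2}N(|z|^2-1)}\frac{(2\pi)^{\frac{\gamma}{4}}}{G(1+\frac{\gamma}{2})}.
\end{equation}
More precisely, for every fixed $q$ with $R^2e^{1-R^2}<q<1$, and with the same uniformity,
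\begin{equation}\label{eq:sharp}
\E|\det(G_N-z)|^\gamma=\left(1+\cO(q^{N})\right)e^{\frac{\gamma}{2}N|z|^2}N^{-\frac{\gamma}{2}N}\frac{G(N+1+\frac{\gamma}{2})}{G(N+1)G(1+\frac{\gamma}{2})}.
\end{equation}
\end{theorem}

The statement in \cite{WW} is \eqref{eq:main} with an error $o(1)$, uniform for $\gamma\in K$ and for $z$ in closed annuli $0<r\leq|z|\leq R$. Before proving Theorem \ref{th:main}, we review the existing approaches and explain which of their ideas we use.

\subsection{Motivation and earlier work -- planar Fisher--Hartwig asymptotics}
Formula \eqref{eq:main} is the basic example of Fisher--Hartwig asymptotics for a weight supported in the plane. It describes the exponential moments of the field $\log|\det(G_N-z)|$, whose fluctuations are governed by the Gaussian free field \cite{RV}, and so it gives the normalization of the associated multiplicative chaos \cite{BDHK,CL}.

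The proof in \cite{WW} starts from an observation of Balogh, Bertola, Lee, and McLaughlin \cite{BBLM}, which turns the relevant planar orthogonal polynomials into polynomials orthogonal on a contour. It then integrates a differential identity in $\gamma$. This identity involves the polynomials and their Cauchy transforms at the singularity. To evaluate it, Webb and Wong adapt the steepest descent analysis of Lee and Yang \cite{LY}, with an incomplete gamma function parametrix and corrections whose order depends on $\gamma$.

Byun \cite[Theorem 1.3]{Byun} later treated fixed real $\gamma>-2$ by varying $z$ instead, following the work of Byun, Seo, and Yang \cite{BSY} on exponents proportional to $N$. He obtained \eqref{eq:sharp} with an error smaller than any power of $N$. His argument takes as input asymptotics of the orthogonal polynomials that come from Riemann--Hilbert analysis. For truncated unitary matrices, Dea\~no, McLaughlin, Molag, and Simm \cite{DMMS} proved the analogue of \eqref{eq:main} for complex $\gamma$. They too use a Riemann--Hilbert problem, but avoid the local parametrix by moving the contour off the branch point.

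Other methods apply to smaller sets of exponents. When $\gamma$ is a positive even integer, the moment reduces to a problem of size $\gamma/2$; see Dea\~no and Simm \cite{DS}, and Lahiry and Wolfs \cite{LW}, who obtain an exponentially small error and allow several singularities. For real $\gamma\geq0$, Bourgade, Dubach, Hartung, and Keles \cite{BDHK} proved a far more general formula, with several singularities and general potentials, by means of Ward identities.

\subsection{Comments about Theorem \ref{th:main} and its proof}
Put $\alpha=\gamma/2$ and $t=N|z|^2$. Up to an explicit constant, the moment is the Toeplitz determinant $D_N(t)$ with symbol $(1-1/w)^\alpha e^{-tw}$. For fixed $t$, the strong Szeg\H{o} theorem gives $D_N(t)\to e^{\alpha t}$. The difficulty is that our $t$ is proportional to $N$, and we deal with it by proving directly that
\begin{equation}\label{eq:idea}
|D_N'(t)-\alpha D_N(t)|\leq Cq^N|D_N(t)|,\qquad 0\leq t\leq R^2N.
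\end{equation}
Both $D_N$ and $D_N'$ are coefficients of one unnormalized orthogonal polynomial, and \eqref{eq:idea} is an a priori bound that follows from its orthogonality. We never divide by a determinant or solve an equation. Thus questions of existence and uniqueness, and of zeros of $D_N$ at complex $\gamma$, do not arise. The contours we use stay away from the branch points, so all values of $\gamma$ are treated alike.

Several ingredients are borrowed. The reduction to a Toeplitz determinant is known from \cite{BBLM,WW,DS}; we reprove it by a computation in polar coordinates. Differentiating in the position of the singularity, so that only the expansion of the polynomial at infinity matters, is the strategy of \cite{BSY,Byun}. Keeping the contours off the branch point is an idea of \cite{DMMS}. The coupled Cauchy integrals of Section \ref{sec:est} are a Wiener--Hopf argument of a classical kind. Similar pairs are iterated by Mart\'inez-Finkelshtein, McLaughlin, and Saff \cite{MMS} and by Mi\~na-D\'iaz \cite{MD} for fixed analytic weights, and the same factorization of the symbol underlies the Geronimo--Case--Borodin--Okounkov identity \cite{GC,BO}. What we add is the observation that, combined in the form \eqref{eq:idea}, these ideas give the whole theorem without any asymptotic analysis of the polynomials. Apart from calculus and linear algebra, we only quote Ginibre's eigenvalue density and the Stirling-type expansion of $G$.

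Finally, the threshold $R^2e^{1-R^2}$ in \eqref{eq:sharp} cannot be lowered. Expanding in principal minors gives $\E|\det(G_N-z)|^2=N^{-N}N!\sum_{k=0}^Nt^k/k!$. So for $\gamma=2$ and $|z|=R$, the relative error has modulus $e^{-t}\sum_{k>N}t^k/k!$, which is of order $N^{-1/2}(R^2e^{1-R^2})^N$.

\subsection{Outline of the article}
Section \ref{sec:toep} introduces the Toeplitz determinant, and Section \ref{sec:di} derives its differential identity. In Section \ref{sec:est} we prove \eqref{eq:idea}, and in Section \ref{sec:proof} we integrate it to obtain Theorem \ref{th:main}. Appendix \ref{app:toep} contains a full proof of the known reduction stated in Section \ref{sec:toep}.

\section{The Ginibre ensemble and a Toeplitz determinant}\label{sec:toep}

We begin by fixing notation. All contours below are oriented counter-clockwise.

\begin{definition}\label{def:D}
For $\alpha\in\C$, $t\geq0$, and $w\in\Omega:=\C\setminus[0,1]$, let
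\[
m(w)=\left(1-\frac1w\right)^\alpha\qquad\text{and}\qquad f(w)=m(w)e^{-tw},
\]
with the principal branch of the power. Write $f(w)=\sum_{n\in\Z}f_nw^n$ for the Laurent expansion in $|w|>1$, and set
\[
D_N(t)=\det\,(f_{k-j})_{k,j=0}^{N-1}.
\]
\end{definition}

The function $m$ is analytic and nowhere zero in $\Omega$, and $m(w)=1-\alpha/w+\cO(w^{-2})$ at infinity. When $t=0$ the matrix $(f_{k-j})$ is therefore triangular with unit diagonal, so $D_N(0)=1$. The link with the Ginibre ensemble is the following identity (compare \cite[Lemma 3.1]{BBLM} and \cite[Section 2]{WW}), which we prove in Appendix \ref{app:toep}.

\begin{lemma}\label{le:toep}
For $\Re\alpha>-1$, $z\in\C$, and $N\geq1$,
\[
\E|\det(G_N-z)|^{2\alpha}=N^{-\alpha N}\frac{G(N+1+\alpha)}{G(N+1)G(1+\alpha)}\,D_N(N|z|^2).
\]
\end{lemma}

\section{The orthogonal polynomial and the differential identity}\label{sec:di}

Let $c_j$ denote the column vector $(f_{k-j})_{k=0}^{N-1}$, so that $D_N=\det(c_0,\dots,c_{N-1})$. We define a polynomial of degree at most $N$ by the $(N+1)\times(N+1)$ determinant
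\begin{equation}\label{eq:p}
p(w)=\det\begin{pmatrix}c_0&c_1&\cdots&c_N\\ 1&w&\cdots&w^N\end{pmatrix}.
\end{equation}
We need only two of its properties. A prime denotes differentiation in $t$.

\begin{lemma}\label{le:di}
The Laurent expansion of $pf$ in $|w|>1$ contains none of the powers $w^0,\dots,w^{N-1}$. Moreover, the function $u(w)=w^{-N}m(w)p(w)$, which is analytic in $\Omega$, satisfies
\begin{equation}\label{eq:di}
u(w)=D_N+\frac{D_N'-\alpha D_N}{w}+\cO(w^{-2}),\qquad w\to\infty.
\end{equation}
\end{lemma}

\begin{proof}
The coefficient of $w^k$ in $pf$ is the determinant \eqref{eq:p} with its last row replaced by $(f_{k-j})_{j=0}^N$. For $0\leq k\leq N-1$ this repeats an earlier row, which proves the first claim.

Since $\partial_tf=-wf$, we have $c_j'=-c_{j+1}$. If we differentiate $D_N$ column by column, every term but the last has two proportional columns, so $D_N'=-\det(c_0,\dots,c_{N-2},c_N)$. Expanding \eqref{eq:p} along its last row now gives $p(w)=D_Nw^N+D_N'w^{N-1}+\cdots$. Multiplying by $w^{-N}m(w)$ yields \eqref{eq:di}.
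\end{proof}

\section{Estimating the differential identity with Cauchy's formula}\label{sec:est}

The next lemma is the heart of the proof. It says that the second coefficient in \eqref{eq:di} is exponentially small compared with the first.

\begin{lemma}\label{le:est}
Let $0<\tau<1$ and $\tau e^{1-\tau}<q<1$, and let $\alpha$ range over a fixed compact subset of $\C$. There are constants $C$ and $N_0$, depending only on these data, such that for $N\geq N_0$ and $0\leq t\leq\tau N$,
\[
|D_N'(t)-\alpha D_N(t)|\leq Cq^N|D_N(t)|.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{le:di}, we can write $pf=w^NA+B$, where $B$ collects the negative powers of the Laurent expansion and $A$ is entire. The formula $B=pf-w^NA$ continues $B$ analytically to $\Omega$. Multiplying by $w^{-N}e^{tw}$, we get
\begin{equation}\label{eq:split}
u=h+\phi v\quad\text{in }\Omega,\qquad\text{where}\quad \phi=w^{-N}e^{tw}m,\quad h=e^{tw}A,\quad v=B/m.
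\end{equation}
Here $h$ and $u/\phi=e^{-tw}p$ are entire, while $u$ and $v$ are analytic in $\Omega$, with $u(\infty)=D_N$ and $v(\infty)=0$.

Next we choose two contours. Let $\Sout$ be the circle $|w|=1/\tau$, and let $\Sin$ be the curve of points at distance $\epsilon$ from $[0,1]$. The continuous function $s\mapsto|\tau s|e^{1-\tau\Re s}$ is at most $\tau e^{1-\tau}<q$ on $[0,1]$, because $ye^{1-y}$ increases for $0\leq y\leq1$. We can thus fix $\epsilon\in(0,1/\tau-1)$ so that this function is at most $q$ on $\Sin$. Then $\Sin$ lies strictly inside $\Sout$, and neither contour depends on $N$, $t$, or $\alpha$. For $w\in\Sout$ and $s\in\Sin$ we have $t\Re(w-s)\leq t(1/\tau-\Re s)\leq N(1-\tau\Re s)$, so
\begin{equation}\label{eq:ratio}
\left|\frac{\phi(w)}{\phi(s)}\right|\leq\left|\frac{m(w)}{m(s)}\right|\left(|\tau s|e^{1-\tau\Re s}\right)^N\leq C_0q^N.
\end{equation}
The constant $C_0$ is uniform in $\alpha$, since $\log(1-1/w)$ is bounded on both contours.

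We now apply Cauchy's formula twice. For $s\in\Sin$, integrate $h=u-\phi v$ against $(w-s)^{-1}$ over $\Sout$. As $h$ is entire and $u$ is analytic outside $\Sout$ with $u(\infty)=D_N$, this gives
\begin{equation}\label{eq:c1}
h(s)=D_N-\oint_{\Sout}\frac{\phi(w)v(w)}{w-s}\frac{dw}{2\pi i}.
\end{equation}
For $w\in\Sout$, integrate $-v=h/\phi-u/\phi$ against $(s-w)^{-1}$ over $\Sin$. As $v$ is analytic outside $\Sin$ with $v(\infty)=0$ and $u/\phi$ is entire, this gives
\begin{equation}\label{eq:c2}
v(w)=\oint_{\Sin}\frac{h(s)}{\phi(s)(s-w)}\frac{ds}{2\pi i}.
\end{equation}

Let $H=\max_{\Sin}|h|$ and $V=\max_{\Sout}|\phi v|$. The contours are fixed and disjoint, so \eqref{eq:c1}, \eqref{eq:c2}, and \eqref{eq:ratio} imply
\[
H\leq|D_N|+C_1V\qquad\text{and}\qquad V\leq C_1q^NH,
\]
where $C_1$ does not depend on $N$, $t$, or $\alpha$. Once $C_1^2q^N\leq\frac12$, it follows that $V\leq2C_1q^N|D_N|$. Finally, by \eqref{eq:di} and \eqref{eq:split}, and because $h$ is entire,
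\[
|D_N'-\alpha D_N|=\left|\oint_{\Sout}u(w)\frac{dw}{2\pi i}\right|=\left|\oint_{\Sout}\phi(w)v(w)\frac{dw}{2\pi i}\right|\leq\frac{V}{\tau}\leq\frac{2C_1}{\tau}q^N|D_N|.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{th:main}: integrating from the origin}\label{sec:proof}

It remains to integrate the bound of Lemma \ref{le:est} and to expand the constant in Lemma \ref{le:toep}.

\begin{proof}[Proof of Theorem \ref{th:main}]
Set $\alpha=\gamma/2$ and $\tau=R^2$, and pick $q_0$ with $\tau e^{1-\tau}<q_0<q$. The function $F(t)=e^{-\alpha t}D_N(t)$ satisfies $F(0)=1$. By Lemma \ref{le:est}, it also satisfies $|F'|\leq Cq_0^N|F|$ on $[0,\tau N]$ for $N\geq N_0$. Hence $\delta=\max_{[0,\tau N]}|F-1|$ obeys
\[
\delta\leq CNq_0^N(1+\delta),
\]
and so $\delta=\cO(Nq_0^N)=\cO(q^N)$, uniformly in $\gamma\in K$. Taking $t=N|z|^2$ and using Lemma \ref{le:toep}, we obtain \eqref{eq:sharp}.

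For \eqref{eq:main}, we use the classical expansion of the Barnes function (see e.g.\ \cite{FL}): as $x\to\infty$ in the half-plane $\Re x>0$, one has $G(1+x)=\exp(g(x)+\cO(|x|^{-1}))$, where
\[
g(x)=\left(\frac{x^2}{2}-\frac1{12}\right)\log x-\frac{3x^2}{4}+\frac x2\log2\pi+\zeta'(-1).
\]
Here $g'(x)=x\log x-x+\frac12\log2\pi+\cO(|x|^{-1})$, $g''(x)=\log x+\cO(|x|^{-2})$, and $g'''(x)=\cO(|x|^{-1})$. Taylor's formula for $g(N+\alpha)-g(N)$ therefore gives, uniformly for bounded $\alpha$,
\[
N^{-\alpha N}\frac{G(N+1+\alpha)}{G(N+1)}=\left(1+\cO(N^{-1})\right)e^{-\alpha N}(2\pi)^{\frac\alpha2}N^{\frac{\alpha^2}{2}}.
\]
Inserting this into \eqref{eq:sharp} yields \eqref{eq:main}.
\end{proof}

\appendix

\section{The Toeplitz determinant -- proof for Section \ref{sec:toep}}\label{app:toep}

We use Ginibre's theorem \cite{Gin} that the eigenvalues $w_1,\dots,w_N$ of $\sqrt N\,G_N$ have the joint density
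\[
\frac{1}{\pi^N\prod_{k=1}^Nk!}\prod_{i<j}|w_i-w_j|^2\prod_{i=1}^Ne^{-|w_i|^2}.
\]

\begin{proof}[Proof of Lemma \ref{le:toep}]
Let $a=\sqrt N|z|$. The density is rotation invariant, so the moment we want equals $N^{-\alpha N}\E\prod_i|w_i-a|^{2\alpha}$. The Vandermonde determinant is translation invariant, so
\[
\prod_{i<j}|w_i-w_j|^2=\det\big(w_i^{\,j}\big)\det\big((\overline{w}_i-a)^k\big),\qquad 1\leq i\leq N,\quad 0\leq j,k\leq N-1.
\]
Expanding both determinants and integrating term by term (Andr\'eief's identity), we find
\begin{equation}\label{eq:andreief}
\E\prod_{i=1}^N|w_i-a|^{2\alpha}=\frac{\det\,(M_{kj})_{k,j=0}^{N-1}}{\prod_{k=0}^{N-1}k!},\qquad
M_{kj}=\int_\C w^j(\overline w-a)^k|w-a|^{2\alpha}e^{-|w|^2}\frac{d^2w}{\pi}.
\end{equation}
These integrals converge absolutely because $\Re\alpha>-1$.

We compute $M_{kj}$ in polar coordinates around $a$. On the circle $|w-a|^2=r$,
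\[
\overline w-a=\frac{r}{w-a},\qquad|w|^2=aw+\frac{rw}{w-a},\qquad\frac{d^2w}{\pi}=\frac{dw}{2\pi i(w-a)}\,dr,
\]
and hence
\[
M_{kj}=\int_0^\infty r^{k+\alpha}\oint_{|w-a|^2=r}\frac{w^je^{-aw}}{(w-a)^{k+1}}\exp\left(-\frac{rw}{w-a}\right)\frac{dw}{2\pi i}\,dr.
\]
The inner integrand is analytic for $w\neq a$, so for every $r$ we may move the contour to $|w|=a+1$. On this circle $|a/w|<1$, and so $\Re\frac{w}{w-a}>\frac12$. By Fubini's theorem we may then integrate in $r$ first, and the $r$-integral equals $\Gamma(k+1+\alpha)(1-a/w)^{k+1+\alpha}$. This leaves
\[
M_{kj}=\Gamma(k+1+\alpha)\oint_{|w|=a+1}w^{j-k}\left(1-\frac aw\right)^\alpha e^{-aw}\frac{dw}{2\pi iw}.
\]
If $a>0$, the substitution $w\mapsto aw$ shows that the last integral is $a^{j-k}f_{k-j}$, with $t=a^2$, and the factors $a^{j-k}$ cancel in the determinant. If $a=0$, the integral is $\delta_{jk}$, and $D_N(0)=1$. In both cases
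\[
\det\,(M_{kj})_{k,j=0}^{N-1}=D_N(a^2)\prod_{k=0}^{N-1}\Gamma(k+1+\alpha).
\]
The claim now follows from \eqref{eq:andreief} and the relations $G(x+1)=\Gamma(x)G(x)$ and $G(1)=1$.
\end{proof}

\end{document}
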